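\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Dfk}{\mathfrak{D}}
\newcommand{\sfk}{\mathfrak{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Sol}{\operatorname{Sol}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
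\theoremstyle{remark}
\newtheorem{expl}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Curve counts on ruled surfaces over an elliptic curve]{Floor diagrams and curve counts on arbitrary ruled surfaces over an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomme used floor diagrams to count curves with prescribed tangencies in the ruled surface $\PP(L\oplus\cO)$ over an elliptic curve, when the line bundle and the fixed tangency points are general. We remove both assumptions. For any $L$ and any position of the tangency points, coincident points included, we write the floor diagram count as an explicit sum over trees of actual curves, and we show that these identities determine every actual count. For torsion bundles, and in particular for $E\times\PP^1$, they are solved by one exponential factor, or equivalently by changing the multiplicity of bivalent floors. We also determine the Severi degrees of the two non-split ruled surfaces.
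\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let $L$ be a line bundle of degree $\delta$ on a complex elliptic curve $E$. The surface $S=\PP(L\oplus\cO)$ has two disjoint sections $E_0$ and $E_\infty$. We count the curves of given genus and class that pass through general points of $S$ and have prescribed contact orders with these sections. The contact points are called \emph{ends}. Some ends have a prescribed position and the others are free.

\medskip
\textbf{The generic count.} Blomme \cite{Bl} treats this problem by a tropical correspondence theorem, and obtains the answer as a weighted count of floor diagrams. His theorem has two genericity assumptions: the fixed ends are general, and so is $L$ if $\delta=0$. Both matter. The second excludes $E\times\PP^1$, where there are $20$ irreducible curves of genus $2$ and bidegree $(2,2)$ through five points, while the floor diagrams give $40$. The two ruled surfaces that do not come from a line bundle are also left out.

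\medskip
\textbf{Virtual and actual counts.} For special surfaces, the known formulas compute Gromov--Witten invariants. Cooper and Pandharipande \cite{CP} and B\"ohm, Goldner and Markwig \cite{BGM} do this for $E\times\PP^1$. Blomme and Schleis \cite{BS} do it for $\Sym^2E$ and for bundles of order two. Blomme and Carocci \cite{BC} refine the relative invariants by a torsion point of $E$. All these numbers are deformation invariant, so on special surfaces they include reducible curves. For the actual Severi degrees of $E\times\PP^1$, Bujokas \cite{Bu} found the possible terms of a Caporaso--Harris recursion but not their coefficients.

\medskip
\textbf{Closed curves.} The difference between the two kinds of counts has a single source. The ends of a curve always satisfy one linear relation on $E$. So a curve of genus $g$ whose ends are all fixed, which we call \emph{closed}, exists only for special data, and then it moves in dimension $g$ instead of $g-1$. When the data specialize, solutions break into trees of closed curves. Several components may pass through one fixed point and share its contact order. The main task is to find the multiplicity of such a limit.

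\medskip
\textbf{Specialization formulas.} Comparing a generic count with a special one goes back to Abramovich and Bertram \cite{AB} and to Vakil \cite{Va}. Our dimension counts follow Caporaso and Harris \cite{CH}. Elliptic tails are counted as in the work of Bryan and Leung \cite{BL}. For two rigid rational curves that share a point of maximal tangency, Choi, van Garrel, Katz and Takahashi \cite{CGKT} found the multiplicity to be the smaller of the two contact orders. In our setting we need any number of branches and any number of colliding ends. The multiplicity then turns out to be a count of small floor diagrams, one over each special point.

\subsection{Results}

We write $\sT$ for the floor diagram count (Section \ref{sec:floor}) and $\sN$ for the actual counts (Definition \ref{def:N}). If exactly one end is free, it has finitely many possible positions, so this case reduces to the closed one.

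\medskip
\textbf{Arbitrary data.} A \emph{splitting} $\sfk$ distributes the point conditions and the degree among several pieces $\alpha$, and prescribes the contact orders of each piece over the special points. Its multiplicity $\sm(\sfk)$ is a weighted count of spanning trees on the set of pieces (Definition \ref{def:mult}).

\begin{theom}[\ref{thm:main} and \ref{thm:solve}]
Let $L$ be any line bundle, and let the fixed ends lie over arbitrary, possibly equal, points of $E$. If there are at least two ends and the number of free ends is not one, then
\[
\sT=\sum_{\sfk}\sm(\sfk)\prod_{\alpha}\sN_\alpha .
\]
These identities determine the actual count for every line bundle, genus, class, set of ends and position of the fixed ends.
\end{theom}

With a single end, the floor diagram count can exceed the number of curves even for general data. Example \ref{ex:special} shows this, and it computes the correct number.

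\medskip
\textbf{Torsion bundles.} Let $\delta=0$. Fix the contact orders, with total $d_2$ along each section, and assume that some end is free and that the fixed ends are general. Let $F_L=\sum N\,y^{d}t^n/n!$ be the generating series of the counts, where $d$ is the degree over $E$ and $n$ is the number of point conditions. Let $F$ be the same series for general $L$.

\begin{theom}[\ref{thm:torsion}]
If $L$ is not torsion then $F_L=F$. If $L$ has order $r\geqslant1$, then
\[
F_L=\exp\Big(-t\,d_2\sum_{a\geqslant1}a\,\sigma_1(a/r)\,y^a\Big)F .
\]
Equivalently, the floor diagram formula holds for $L$ once a bivalent floor of weight $a$, with elevators of weight $w$, is given the multiplicity $a\sigma_1(a)-a\sigma_1(a/r)/w^2$.
\end{theom}

The case $r=1$ gives all Severi degrees of $E\times\PP^1$.

\medskip
\textbf{Non-split surfaces.} The two remaining ruled surfaces are the Atiyah surface, attached to the non-split extension of $\cO$ by $\cO$, and $\Sym^2E$.

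\begin{theom}[\ref{thm:nonsplit}]
The Severi degrees of the Atiyah surface equal those of $\PP(L\oplus\cO)$ for general $L$ of degree $0$. Those of $\Sym^2E$ are obtained from its Gromov--Witten invariants by the exponential factor above, with $r=4$ and with $d_2$ equal to half the anticanonical degree.
\end{theom}

\subsection{Further directions}

For special fixed ends our answer is a recursion with subtractions. We have a positive formula only when the fixed ends are general. We do not treat tangency conditions on the non-split surfaces, nor Block--G\"ottsche refinements.

\subsection{Plan of the paper}

\begin{itemize}[label=-]
\item Section \ref{sec:complex} defines the counts and describes the limits of solutions.
\item Section \ref{sec:floor} recalls floor diagrams and treats general data.
\item Section \ref{sec:main} proves the specialization formula and solves it.
\item Section \ref{sec:appl} contains examples, the torsion case and the non-split surfaces.
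\end{itemize}

\textit{Notations.} We write $\sigma_1(a)$ for the sum of the divisors of $a$, with $\sigma_1(a)=0$ if $a$ is not an integer. The symbol $\sim$ denotes linear equivalence, and $m_+=\max(m,0)$.

\section{Complex setting}\label{sec:complex}

\subsection{Curves with prescribed ends}

Write $E=\CC/(\ZZ+\varpi\ZZ)$, with flat coordinate $z$. Let $\pi:S\to E$ be the projection and $D=E_0+E_\infty$. The degree $\delta$ may have either sign. A map $f:C\to S$ from a smooth connected curve, with image not in $D$, is a pair $(\phi,u)$. Here $\phi=\pi\circ f$, and $u$ is a non-zero meromorphic section of $\phi^*L$.

Fix $g,d\geqslant1$, a finite set $I$ of \emph{fixed ends} and a finite set $J$ of \emph{free ends}. Each end $i$ has an \emph{order} $a_i\in\ZZ\setminus\{0\}$, and $\sum a_i=\delta d$. Let $\bb=(a_j)_{j\in J}$. Let $\bx=(x_i)_{i\in I}$ be points of $E$, and let $\Omega\subset E$ be a finite set containing them. Put
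\[
n=g+(|J|-1)_+ ,
\]
and let $\cP=(P_1,\dots,P_n)$ be general points of $S$. All counts below are constructible functions of $\cP$. So we may take $\cP$ generic over a countable algebraically closed field $\Bbbk$ over which $E$, $L$ and $\Omega$ are defined.

\begin{defi}
A \emph{solution} is a map $f=(\phi,u)$ from a smooth connected curve of genus $g$, with $\deg\phi=d$, together with distinct points $(p_i)_{i\in I\sqcup J}$ and $y_1,\dots,y_n$ such that
\[
\operatorname{div}u=\sum a_ip_i,\qquad \phi(p_i)=x_i\ \ (i\in I),\qquad f(y_\kappa)=P_\kappa .
\]
\end{defi}

We call $\phi(p_i)$ the \emph{position} of the end $i$. Taking the norm of $u$ gives the \emph{Menelaus relation}
\begin{equation}\label{eq:men}
\sum_{i\in I\sqcup J}a_i\,\phi(p_i)\sim dL .
\end{equation}
If $J=\emptyset$ the problem is \emph{closed}, and we always assume that $(L,\bx)$ satisfies \eqref{eq:men}. In that case, ``general $(L,\bx)$'' means general in a component of the locus where \eqref{eq:men} holds. If $J=\{j\}$, the free end has $a_j^2$ possible positions, and the problem is a disjoint union of $a_j^2$ closed problems.

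Let $\cN$ be the cokernel of $T_C(-\sum p_i)\to f^*T_S(-\log D)$, and let $Z$ be the vanishing divisor of this map. The space $H^0(\cN)$ consists of the first order deformations that keep the contact orders. The form $dz\wedge du/u$ trivializes $K_S+D$, and contraction with it gives
\[
\cN/\mathrm{torsion}\simeq K_C\big(\textstyle\sum p_i-Z\big).
\]
The residue of a deformation at $p_i$ is $\pm a_i$ times the velocity of $\phi(p_i)$. The same holds for a nodal curve, with its dualizing sheaf, if the branches at each node are transverse and lie off $D$.

We use the following standard fact in characteristic zero, with or without $D$; see \cite{CH,Va}. At a general point of a family of distinct integral curves with constant geometric genus and contact orders, the tangent space injects into $H^0(\cN/\mathrm{torsion})$, computed on the normalization.

\begin{lem}\label{lem:def}
Let $(L,\bx)$ be arbitrary.
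\begin{enumerate}[label=(\roman*)]
\item Integral curves of geometric genus $h\geqslant1$ that meet $D$ inside a given finite set depend on at most $h$ parameters.
\item There are finitely many solutions. Each has $Z=0$, has no automorphism, is unramified over $\Omega$, and satisfies
\begin{equation}\label{eq:rigid}
H^0\Big(K_C\big(\textstyle\sum_{j\in J}p_j-\sum y_\kappa\big)\Big)=0 .
\end{equation}
\item A solution is birational onto its image, unless $g=1$, $|J|\leqslant1$, and every pair (order, position) occurs at least twice.
\end{enumerate}
\end{lem}

\begin{proof}
In (i) the number of parameters is at most $h^0(K_C(-Z))\leqslant h$. Since $K_C$ has no base point, equality forces $Z=0$.

By \eqref{eq:men}, the positions of the free ends depend on at most $(|J|-1)_+$ parameters. A solution passes through $n$ general points, so it is a general member of a family for which both bounds are attained. Hence its image has geometric genus $g$, and the free positions satisfy no relation besides \eqref{eq:men}. So $f$ is birational or is an unramified cover of a curve of genus $1$, and $Z=0$. This gives (iii). An automorphism fixes $y_1$, so it is trivial.

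Without the conditions $\cP$, the tangent space is $H^0(K_C(\sum_Jp_j))$, which has dimension $n$. The family is therefore smooth at $f$, and generic smoothness of the evaluation map gives \eqref{eq:rigid} and finiteness.

Finally, suppose that all nearby members are ramified at a point $q$ over $\Omega$. In a suitable coordinate at $q$, the map $\phi$ does not vary. Every first order deformation is then of the form $\psi\,u\partial_u$ near $q$, with $\psi$ holomorphic. The corresponding form $\psi\,\phi^*dz$ vanishes at $q$. So $q$ is a base point of $K_C$, a contradiction.
\end{proof}

The $d$ points of $C$ over $x\in\Omega$ are called the \emph{sheets} over $x$. The \emph{order} $\lambda_k\in\ZZ$ of a sheet $k$ is the order of $u$ there.

\begin{defi}\label{def:N}
Let $|J|\neq1$. A \emph{profile} $\lambda$ of degree $d$ assigns a multiset $\lambda_x$ of $d$ integers to each $x\in\Omega$. We write $\sN_{g,d}(L,\lambda,\bb)$ for the number of solutions whose fixed ends are the non-zero entries of $\lambda$, these ends being unlabelled. We also set $\sN_{0,0}=1$ if $\bb=(\pm w,\mp w)$, and $\sN_{0,0}=0$ otherwise. This counts the totally ramified cover of degree $w$ of the fibre through one point.
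\end{defi}

By Lemma \ref{lem:def}, $\sN_{g,d}$ counts integral curves with labelled free ends, except that in the closed case of genus $1$ it also counts their unramified covers. An integral curve has $\sigma_1(s)$ pointed covers of degree $s$, so these are easily subtracted.

\subsection{Limits of solutions}

A \emph{relative solution} is a relative stable map to $(S,D)$, in the sense of Li \cite{Li1}, with the same discrete data and constraints as a solution. Its target is a chain of copies of $S$. Contracting the chain and stabilizing gives a pointed stable map $f:X\to S$.

\begin{prop}\label{prop:limit}
Let $|J|\neq1$. For any relative solution, $X$ is of compact type and consists of the following parts.
\begin{enumerate}[label=(\alph*)]
\item \emph{Pieces} $C_\alpha$. They share the points of $\cP$, and each is counted by some $\sN_{g_\alpha,d_\alpha}$ with its share as point conditions. If $J\neq\emptyset$, one piece $C_0$ carries all the free ends. The other pieces are closed.
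\item \emph{Crossings}. These are nodes where two pieces meet transversally, outside $D$ and not over $\Omega$. The number of possible crossings between $C_\alpha$ and a closed piece $C_\beta$ is
\begin{equation}\label{eq:iota}
\iota(\alpha,\beta)=\frac12\sum_{k,l}|\lambda_k-\lambda_l|
+\begin{cases}\frac{d_\beta}{2}\sum_{j\in J}|a_j|&\text{if $C_\alpha$ carries the free ends,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
The sum runs over the sheets $k$ of $C_\alpha$ and $l$ of $C_\beta$ that lie over a common point of $\Omega$.
\item \emph{Junctions}. These are the connected components of $\phi^{-1}(\Omega)$ that contain an end. Each is a point or a tree of rational curves. It meets sheets of distinct pieces, whose orders have the same sum as the orders of its ends. Every sheet of non-zero order meets a junction.
\end{enumerate}
Every relative solution is an ordinary solution in the following two cases: $(L,\bx)$ is general and $|I|+|J|\geqslant2$; or $g=1$, $J=\emptyset$ and the $x_i$ are distinct.
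\end{prop}

\begin{proof}
Let $b_1$ be the first Betti number of the dual graph of the relative map. Each component $Y$ maps to a copy of $S$, so it carries a meromorphic section $u_Y$ of $\phi^*L$. The divisor of $u_Y$ is supported at ends and nodes. The orders on the two branches of a node $\nu$ are opposite, say $\pm w_\nu$.

Relation \eqref{eq:men} for each $Y$ says that the points $w_\nu\phi(\nu)$ and $a_i\phi(p_i)$ form an $E$-valued flow on the dual graph, with prescribed divergences. Its values on the fixed ends are also prescribed. Such flows depend on $b_1+(|J|-1)_+$ parameters. Consider the field generated over $\Bbbk$ by the positions of the ends and of the nodes with $w_\nu\neq0$. Its transcendence degree $e$ is thus at most $b_1+(|J|-1)_+$.

The fibres contained in $f(X)$ are defined over this field. By Lemma \ref{lem:def}(i), the image of a component $Y$ that dominates $E$ and is not mapped into $D$ depends on at most $g(Y)$ further parameters. Write $\sum'$ for the sum over such components. As $f(X)$ contains $\cP$,
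\[
n\leqslant e+{\sum}' g(Y)\leqslant(|J|-1)_++b_1+\sum g(Y)=n .
\]
So equality holds, and every component of positive genus occurs in $\sum'$. These components are pieces. All the others are rational and lie in fibres of $\pi$.

In particular, each connected component of $f^{-1}(D)$ is contracted. Following it through the chain leads to an end, so it contains one. A node with $w_\nu\neq0$ lies in $f^{-1}(D)$, and therefore has the position of an end. By \eqref{eq:men} this gives $e\leqslant(|J|-1)_+$. Hence $b_1=0$ and $e=(|J|-1)_+$.

Suppose that $|J|\geqslant2$, and let $z_j$ be the free positions. The only linear relation among their differentials is $\sum a_j\,dz_j=0$. In particular no $z_j$ lies in $\Omega$. If the free ends on one side of a node $\nu$ form the set $J'$, and $w_\nu$ is the order on that side, the flow gives
\begin{equation}\label{eq:flow}
w_\nu\,d\phi(\nu)+\sum_{j\in J'}a_j\,dz_j=0 .
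\end{equation}
Let $R$ be a connected component of a fibre of $\phi$ that contains a free end $j$.
\begin{itemize}[label=-]
\item Suppose that $R$ contains no other end. Then it is contracted to a point of $D$, so every branch attached to it has non-zero order. By \eqref{eq:flow} each of these orders equals $a_j$. Their sum is also $a_j$, so there is one branch and $R=\{p_j\}$. If this holds for all free ends, then $w_\nu\,d\phi(\nu)=0$ at every node of $X$. So no node separates the free ends, and they lie on one piece.
\item Suppose that $R$ contains a second end. Then two of the $dz_j$ are equal, so $\bb=(\pm w,\mp w)$. By \eqref{eq:flow} the branches attached to $R$ have order $0$. So $R$ has exactly one non-contracted component, a totally ramified cover of a fibre. We call it $C_0$ and regard it as a piece.
\end{itemize}
By Lemma \ref{lem:def}(i), a closed piece contains at most $g_\alpha$ points of $\cP$, and $C_0$ contains at most $g_0+|J|-1$. These bounds add up to $n$. This proves (a), and (c) follows because $X$ is a tree.

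The pieces depend on disjoint subsets of $\cP$. They are therefore in general position for independent rescalings of their sections $u_\alpha$, and a fibre $C_0$ is general with respect to the others. So outside $D$ no three pieces meet, and two pieces meet transversally and not over $\Omega$. The remaining singularities of $X$ are thus crossings. The number of intersection points is the degree of $u_\alpha/u_\beta$ on $C_\alpha\times_EC_\beta$. This is half the total number of its zeros and poles, which is \eqref{eq:iota}.

For the last statement it suffices to show that there is only one piece. Indeed, each junction then has one sheet and one end, so it is a point, and the target is not expanded. The case $g=1$, $J=\emptyset$ is clear. Let $(L,\bx)$ be general. If $J\neq\emptyset$, a closed piece would violate \eqref{eq:men}. If $J=\emptyset$, the Menelaus relation of a piece is proportional to that of $X$, so every piece meets every junction. There are at least two junctions and $X$ is a tree, so there is one piece.
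\end{proof}

\section{Floor diagrams}\label{sec:floor}

We recall the diagrams of \cite{Bl}, with labelled ends, and we include the closed case.

\begin{defi}
A \emph{floor diagram} is a connected oriented graph without oriented cycles. Its vertices $F$, the \emph{floors}, have weights $d_F\geqslant1$ with sum $d$. Its edges $e$, the \emph{elevators}, have weights $w_e\geqslant1$. Each end $i$ gives an unbounded elevator of weight $|a_i|$, which is incoming if $a_i>0$ and outgoing otherwise. At each floor, the incoming weight minus the outgoing weight is $\delta d_F$. The number of floors plus the first Betti number is $g$.

A \emph{marking} places the labels $1,\dots,n$ on distinct floors and non-fixed elevators. Every floor gets a label, and labels increase along oriented paths. An elevator that is neither marked nor fixed is \emph{loose}. We require the floors and the loose elevators to form a tree if $J=\emptyset$, and a forest with one unbounded elevator in each component if $J\neq\emptyset$.
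\end{defi}

For a marked diagram $\Dfk$, an element of $\Sol(\Dfk)$ consists of the following choices for each floor $F$, with label $\kappa$. We choose a pointed connected unramified cover $\phi_F:E_F\to(E,\pi(P_\kappa))$ of degree $d_F$, and a point $p_{e,F}\in E_F$ for each adjacent elevator. They must satisfy
\begin{equation}\label{eq:abel}
\sum_{e\text{ in}}w_e\,p_{e,F}-\sum_{e\text{ out}}w_e\,p_{e,F}\sim\phi_F^*L .
\end{equation}
Moreover $\phi_F(p_{e,F})$ must depend only on $e$. It must equal $x_i$ if $e$ is the fixed end $i$, and $\pi(P_{\kappa'})$ if $e$ has label $\kappa'$. We set
\[
\sT=\sum_{\Dfk}|\Sol(\Dfk)|\prod_{e\text{ bounded}}w_e\prod_{e\text{ marked}}w_e .
\]

If $J\neq\emptyset$, solve the equations floor by floor, starting from the leaves of the forest. There are $\sigma_1(d_F)$ covers, each known position has $d_F$ lifts, and \eqref{eq:abel} gives $w_e^2$ choices for the last point. Thus
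\begin{equation}\label{eq:sol}
|\Sol(\Dfk)|=\prod_Fd_F^{\val(F)-1}\sigma_1(d_F)\prod_{e\text{ loose}}w_e^2 ,
\end{equation}
and $\sT$ is the floor diagram count of \cite{Bl} with labelled free ends.

If $J=\emptyset$, free one end $i$, solve as above, and keep the solutions that put it at $x_i$. Their number is locally constant in $(L,\bx,\cP)$. If $d$ and the $a_i$ have no common factor, the locus \eqref{eq:men} is connected, and \eqref{eq:sol} still holds. Otherwise $\sT$ may depend on the component of this locus, as do the correlated invariants of \cite{BC}.

\begin{prop}\label{prop:generic}
If $(L,\bx)$ is general and $|I|+|J|\geqslant2$, the number of solutions is $\sT$.
\end{prop}

For $J\neq\emptyset$ this is the theorem of \cite{Bl}. We give a proof by the degeneration formula, along the lines of \cite{BC}, for two reasons. We need the closed case for every $\delta$. Also, the assumption of two ends, which is absent from \cite{Bl}, cannot be dropped.

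\begin{proof}
In the closed case we free one end. Its position takes finitely many values on all the constrained moduli spaces below, so the argument applies to each value separately. Thus let $J\neq\emptyset$. By Proposition \ref{prop:limit} and \eqref{eq:rigid}, the number of solutions is the relative Gromov--Witten invariant.

Degenerate $S$ to a chain of $n$ copies of itself, with one point of $\cP$ in each. Li's formula \cite{Li2} gives a sum over graphs. A graph contributes the product of its edge weights, divided by its number of automorphisms, times an intersection number. To form this number, push the class of each vertex $V$ to $E^{\val(V)}$, and intersect with the diagonals and the fixed positions.

The class of $V$ has dimension $g_V-1+\val(V)$, or one less if $V$ carries a point. Suppose that $V$ has positive degree over $E$. Then $g_V\geqslant1$, and the class is supported on the hypersurface \eqref{eq:men}. So it vanishes unless $g_V=1$ and $V$ carries a point. In that case $V$ is a floor. By the last statement of Proposition \ref{prop:limit}, its class is the sum over all pointed covers of the push-forward of the locus \eqref{eq:abel}.

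Suppose that $V$ has degree $0$ over $E$. Its class is supported on the small diagonal, and on a single point if $V$ carries a point of $\cP$. So it vanishes unless $V$ is bivalent of genus $0$. It is then $1/w$ times the diagonal, or the class of that point.

Erasing these bivalent vertices gives a labelled floor diagram, with the weight factors that appear in $\sT$. It has as many loose elevators as floors. If the forest condition fails, some component of the loose graph has no unbounded elevator. Summing \eqref{eq:men} over its floors gives a relation that general data do not satisfy, so the contribution is zero. If the forest condition holds, the diagram has no automorphism, and the intersection is transverse and equal to $\Sol(\Dfk)$.
\end{proof}

\section{The specialization formula}\label{sec:main}

\subsection{Statement}

From now on $(L,\bx)$ is arbitrary and $|J|\neq1$.

A \emph{splitting} $\sfk$ is a partition of $\cP$ into non-empty sets $\cP_\alpha$, together with a degree $d_\alpha$ and a profile $\lambda^\alpha$ of that degree for each $\alpha$, such that $\sum d_\alpha=d$. The indices $\alpha$ are again called pieces. If $J\neq\emptyset$, one piece is distinguished and called $0$. For it we put $g_0=|\cP_0|-|J|+1$ and $\sN_0=\sN_{g_0,d_0}(L,\lambda^0,\bb)$. For every other piece we put $g_\alpha=|\cP_\alpha|$ and $\sN_\alpha=\sN_{g_\alpha,d_\alpha}(L,\lambda^\alpha,\emptyset)$. Counts with impossible data are zero.

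The entries of the profiles are the sheets, and we regard them as distinguishable. Order the pieces by their first point. For sheets $k,l$ of different pieces over the same point of $\Omega$, write $k\prec l$ if $\lambda_k>\lambda_l$, or if $\lambda_k=\lambda_l$ and the piece of $k$ comes first. We then say that $k$ is \emph{lower} than $l$.

\begin{defi}\label{def:mult}
A \emph{gluing} of $\sfk$ assigns to each fixed end $i$ a sheet over $x_i$, and chooses a spanning tree on the set of pieces. Each edge $\alpha\beta$ of the tree is of one of two kinds:
\begin{itemize}[label=-]
\item a \emph{crossing}, whose weight is the number $\iota(\alpha,\beta)$ of \eqref{eq:iota};
\item an \emph{elevator}, which has a weight $w\geqslant1$ and joins a sheet of $\alpha$ to a sheet of $\beta$ over the same point, going from the lower sheet to the higher one.
\end{itemize}
Every sheet $k$ must satisfy
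\begin{equation}\label{eq:bal}
\lambda_k=\sum_{i\text{ on }k}a_i+\sum_{\text{elevators into }k}w-\sum_{\text{elevators out of }k}w .
\end{equation}
The \emph{multiplicity} $\sm(\sfk)$ is the sum, over all gluings, of the product of the edge weights.
\end{defi}

Call a maximal set of sheets connected by elevators a \emph{group}. The lowest sheet of a group has the largest order and no incoming elevator. The highest has the smallest order and no outgoing elevator. Hence all orders are bounded by $\sum|a_i|$, and only finitely many splittings have a gluing. For the same reason, a group without ends is a single sheet of order $0$.

\begin{theo}\label{thm:main}
Let $|I|+|J|\geqslant2$ and $|J|\neq1$. For every $(L,\bx)$,
\[
\sT=\sum_{\sfk}\sm(\sfk)\prod_\alpha\sN_\alpha .
\]
\end{theo}

A \emph{configuration} $\cC$ consists of pieces and crossings as in Proposition \ref{prop:limit}, together with the set of sheets and the set of ends of each junction. We do not record the rational trees themselves.

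Relative solutions form a proper family over the smooth variety of data $(L',\bx',\cP')$. By Proposition \ref{prop:generic}, a general fibre near our data consists of $\sT$ reduced points. The configurations divide the special fibre into open and closed subsets. Hence $\sT=\sum_\cC\mu(\cC)$, where $\mu(\cC)$ is the number of nearby solutions that tend to $\cC$.

For a junction $R$, let $\sm_R$ be the sum of $\prod w$ over all ways to put the ends of $R$ on its sheets and to join these sheets by a tree of elevators satisfying \eqref{eq:bal}. Junctions correspond to the groups that carry an end. So Theorem \ref{thm:main} follows from the next statement by summing over $\cC$.

\begin{prop}\label{prop:mult}
For every configuration, $\mu(\cC)=\prod_R\sm_R$.
\end{prop}

\subsection{The multiplicity of a configuration}

Gluing the pieces along the crossings gives connected curves, which we call \emph{blocks}. Let $b$ be their number. The blocks and the junctions are the vertices of a tree, whose edges are the sheets that meet a junction. Let $B(k)$ be the block of the sheet $k$. If $J\neq\emptyset$, the block that contains $C_0$ is the \emph{root}. All other blocks are called closed.

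We first reduce to finitely many equations on a product of spaces of genus $0$ covers. We then move the blocks far apart in the fibre direction, so that these covers break into floors.

\begin{proof}[Proof of Proposition \ref{prop:mult}]
\textit{Step 1: coordinates.} Around each $x\in\Omega$ choose a small disc, centre $z$ at $x$, and trivialize $L$ on the disc. For small $\eta$, let $L_\eta$ be the twist of $L$ by the flat bundle with multipliers $1$ and $e^{2\pi i\eta}$ along the periods $1$ and $\varpi$. Its class is $L+\eta$. We identify it with $L$ over the discs and at the points $\pi(P_\kappa)$.

Let $R$ be a junction with $j$ sheets and $q$ ends. Let $H_R$ be the space of genus $0$ stable maps $z$ to $\PP^1$ of degree $j$, with $j$ simple poles labelled by the sheets and $q$ other marked points labelled by the ends. It is a manifold of dimension $2j-2+q$. For $h\in H_R$, let $|h|$ be the largest modulus of a branch point or of the image of an end. The sets $\{|h|\leqslant r\}$ are compact. The set $K_R=\{|h|=0\}$ consists of $j$ lines joined at $z=0$ by a contracted pointed rational tree, which is a point if $j=q=1$. Put $H=\prod H_R$ and $K=\prod K_R$. Then $\dim H=2b-2+|I|$.

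Joining the blocks by these trees embeds $K$ in the space of pointed stable maps to $E$. That space has dimension at least $2g-2+|I|+|J|+n$. A stable map near $K$ is cut into \emph{necks}, one over the disc of each junction, and one \emph{region} for each block. Capping each neck with $j$ discs gives a point of $H$.

Introduce a small parameter $\eta_B$ for each block. Let $\mathcal L$ be the line bundle that equals $\phi^*L_{\eta_B}$ on the region of $B$ and $\phi^*L$ on the necks. The curves are of compact type, so $\mathcal L(-\sum a_ip_i)$ can be twisted along the boundary to have degree $0$ on every component. We require this twist to be trivial. This gives $g$ equations, since the Jacobians form an abelian scheme.

A trivialization is a meromorphic section of $\mathcal L$. Near a node $\xi\xi'=\tau$ it has the form
\begin{equation}\label{eq:node}
\xi^{w}\cdot(\text{unit}),
\end{equation}
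up to a factor that depends only on the parameters. On each region it gives a section $u_B$, defined up to a constant. We require $(\phi,u_B)(y_\kappa)=P_\kappa$ for the points of $B$. This fixes the constants and gives $2n-b$ further equations. Let $\cY$ be the resulting space. If $J\neq\emptyset$, let $\eta_0$ be the parameter of the root. If $J=\emptyset$, omit $\eta_0$ in what follows.

We claim that $\cY\to H\times\{\eta_0\}$ is an isomorphism near $K$. By the count of equations, the source has at least the dimension of the target. The map is injective on $K$, so it suffices to show that its differential is injective there.

A vector in the kernel keeps the necks constant. It therefore deforms each block separately, with the same sheets and orders. For a closed block of degree $d_B$, relation \eqref{eq:men} gives $d_B\eta_B=0$. So $L$ does not move, and the deformation is a section of $\omega_B(\sum_Jp_j-\sum y_\kappa)$. The block is a tree with all its free ends on one piece, so this section has no residue at the crossings. It vanishes by \eqref{eq:rigid}, which also holds for a fibre $C_0$. This proves the claim.

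\medskip
\textit{Step 2: the remaining equations.} On $\cY$, put $z_i=z(p_i)$ for $i\in I$. For each sheet $k$ of a junction, put
\[
\epsilon_k=\frac1{2\pi i}\oint z\,d\log u_{B(k)},
\]
where the integral runs over the boundary circle of the neck on that sheet. The residue theorem on a neck gives
\begin{equation}\label{eq:neck}
\sum_{k\in R}\epsilon_k=\sum_{i\in R}a_iz_i .
\end{equation}
For a closed block $B$, apply the residue theorem to $z\,d\log\operatorname{Nm}(u_B)$ on a period parallelogram with the discs removed, as in the proof of Abel's theorem. Subtracting the same identity on $K$ gives
\begin{equation}\label{eq:block}
\sum_{k\in B}\epsilon_k=d_B\eta_B .
\end{equation}
Let $V$ be the vector space of tuples $v=(z_i,\epsilon_k,\eta_0)$ that satisfy \eqref{eq:neck}. Its dimension is $\dim\cY-(b-1)$. Since blocks and junctions form a tree, \eqref{eq:neck} and \eqref{eq:block} show that $v$ and $(z_i,\eta_B)$ determine each other linearly. Let $V_0\subset V$ be the subspace where all $\eta_B$ have a common value $\eta$. It parametrizes the nearby data $(L_\eta,\bx+z)$.

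When the necks are smooth, each $u_B$ extends to the whole curve, and the ratios $u_B/u_{B'}$ are constants. The solutions for the data $v\in V_0$ are the points over $v$ where all these ratios equal $1$.

Now multiply each block $B$, together with its points $P_\kappa$, by a non-zero rational number $c_B$. The result is another generic point over $\Bbbk$ of the same irreducible family of configurations, so $\mu$ does not change. The only effect on the equations is that the last condition becomes
\begin{equation}\label{eq:scale}
c_Bu_B\ \text{ is independent of }B .
\end{equation}
Choose a sequence $c^{(m)}$ such that $c^{(m)}_{B(k)}/c^{(m)}_{B(l)}\to0$ whenever $k\prec l$ belong to one junction. This is possible because we have a tree. Let $\cZ_m\subset\cY$ be the locus where the necks are smooth, all $|h_R|$ and $|\eta_0|$ are less than $1/m$, and \eqref{eq:scale} holds for $c^{(m)}$.

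We need one more identity. Suppose that a neck has a node $\nu$, with the sheets $\Sigma$ and the ends $I'$ on one side. Put
\[
\ell_\nu(v)=\sum_{k\in\Sigma}\epsilon_k-\sum_{i\in I'}a_iz_i,\qquad w_\nu=\sum_{k\in\Sigma}\lambda_k-\sum_{i\in I'}a_i .
\]
Then $w_\nu$ is the order of the section at $\nu$ on that side, and the residue theorem gives
\begin{equation}\label{eq:kirch}
\ell_\nu(v)=w_\nu\,z(\nu).
\end{equation}

\medskip
\textit{Step 3: rescaling.} Write $h_R=\rho_R\hat h_R$, that is, $z=\rho_R\hat z$ on the neck. The pairs $(\rho_R,\hat h_R)$ parametrize a family of curves of compact type that extends over $\rho_R=0$. There the source $\hat X_R$ of $\hat h_R$ is attached by its poles to the sheets, at nodes with equation $z\cdot\hat z^{-1}=\rho_R$. The functions $z_i/\rho_R$ and $\epsilon_k/\rho_R$ are holomorphic on this family, as one sees by integrating over a large circle in $\hat z$. They satisfy \eqref{eq:kirch} with $\hat z$ in place of $z$.

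The local form \eqref{eq:node} holds on this family too. Apply it along the path in $\hat X_R$ between two poles $k$ and $l$. Condition \eqref{eq:scale} for $B(k)$ and $B(l)$ becomes
\begin{equation}\label{eq:height}
(\text{unit})\cdot\prod_\nu\tau_\nu^{w_\nu}=\frac{c_{B(k)}}{c_{B(l)}}\,\rho_R^{\lambda_k-\lambda_l}.
\end{equation}
The product runs over the nodes on the path. Here $\tau_\nu$ is the smoothing parameter and $w_\nu$ is the order on the side of $l$.

Consider points of $\cZ_m$ with $m\to\infty$, $\rho_R\to0$ and $\hat h_R$ convergent. For $k\prec l$, the right side of \eqref{eq:height} tends to $0$. So the limit $\hat X_R$ has the following property.
\begin{itemize}
\item[$(*)$] For $k\prec l$, the path from $k$ to $l$ contains a node with $w_\nu>0$.
\end{itemize}
In particular no component contains two poles. Every non-contracted component is thus a line mapped isomorphically by $\hat z$.

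\medskip
\textit{Step 4: an estimate.} We claim that there is a constant $M$ such that $|h_R|\leqslant M|v|$ on $\cZ_m$, for all $R$ and all large $m$.

Otherwise, take $\rho_R=|h_R|$ along a sequence with $v/\rho_R\to0$, and pass to a limit. It has $|\hat h_R|=1$. All its ends lie over $\hat z=0$, and by \eqref{eq:kirch} so do all its nodes with $w_\nu\neq0$. A node over another value would lie on a path between two lines along which all $w_\nu$ vanish. This contradicts $(*)$. So all branch points lie over $0$, and $|\hat h_R|=0$, a contradiction.

\medskip
\textit{Step 5: the number of solutions is a degree.} Fix a large $m$ and a small ball in $V$. Remove from the ball the hyperplanes
\[
z_i=z_{i'}\qquad\text{and}\qquad\ell_\nu(v)=w_\nu z_i .
\]
Here $i$ and $i'$ are distinct ends of a junction $R$, and $\nu$ runs over the possible types of nodes of its neck that have sheets on both sides. Call the complement $V^\circ$. It is connected.

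We show that $\cZ_m$ is proper over $V^\circ$. By Step 4, a sequence can only escape if a neck acquires a node $\nu$. If one side of $\nu$ has no sheet, that side is contracted and contains two ends, so $z_i=z_{i'}$. If both sides have sheets and $w_\nu=0$, then $\ell_\nu(v)=0$ by \eqref{eq:kirch}.

In the remaining case, consider the section $u=c_Bu_B$. It is bounded above and below on the boundary of the neck. The functions
\[
u\prod_{a_i<0}(z-z_i)^{-a_i}\qquad\text{and}\qquad u^{-1}\prod_{a_i>0}(z-z_i)^{a_i}
\]
are holomorphic on the neck, so they are bounded by the maximum principle. Hence $u$ is bounded above and below away from the values $z_i$. As $w_\nu\neq0$, \eqref{eq:node} forces $z(\nu)=z_i$ for some end $i$ of $R$, and \eqref{eq:kirch} puts $v$ on a removed hyperplane. This proves properness.

The fibres over $V^\circ$ are finite, since a cover with smooth source is determined up to finitely many choices by its branch points and the $z_i$. Also $\cZ_m$ is cut out by $b-1$ equations in a manifold. So it is finite and flat over $V^\circ$, and it has a constant degree.

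Next, a general point of $V_0$ lies in $V^\circ$. The $z_i$ are independent on $V_0$. For the second family of hyperplanes, choose the side of $\nu$ that does not contain the root, and let $d'>0$ be its degree over $E$. Summing \eqref{eq:neck} and \eqref{eq:block} over that side gives $\ell_\nu=d'\eta-\sum a_iz_i$, where the sum runs over the ends on that side. If $J\neq\emptyset$, then $\eta$ is independent of the $z_i$, and we are done. If $J=\emptyset$, then $d\eta=\sum_Ia_iz_i$ and $d'<d$. So every $z_i$ has a non-zero coefficient in $\ell_\nu$. As $|I|\geqslant2$, the form $\ell_\nu$ is not a multiple of one $z_i$.

Over a general point of $V_0$, the fibre of $\cZ_m$ consists of ordinary solutions by Proposition \ref{prop:limit}, and it is reduced by \eqref{eq:rigid}. By Step 4 these are exactly the solutions that tend to the rescaled configuration. Hence the degree is $\mu(\cC)$.

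\medskip
\textit{Step 6: computing the degree.} Fix a general $\hat v\in V$. We count the points of $\cZ_m$ over $t_m\hat v$, for very small $t_m$, and we rescale with $\rho_R=t_m$. By Step 4, the points $\hat h_R$ stay in a compact set. Let $\hat X_R$ be a limit as $m\to\infty$.

The ends have distinct images, so every node has sheets on both sides. Since $\hat v$ is general, \eqref{eq:kirch} gives $w_\nu\neq0$ and $\hat z(\nu)=\ell_\nu(\hat v)/w_\nu$. The $\epsilon_k$ of a junction satisfy only the relation \eqref{eq:neck}. So a node and an end never have the same image, and neither do three nodes of one component. There is therefore no contracted component.

Thus $\hat X_R$ is a tree of lines, one for each sheet. By $(*)$, at each node the section has a zero on the higher sheet and a pole on the lower one. On the line $k$ it has order $-\lambda_k$ at infinity, which is \eqref{eq:bal}. So $\hat X_R$ comes from one of the trees counted by $\sm_R$. Conversely, each such tree determines exactly one curve $\hat X_R$, since the prescribed positions on each line are distinct.

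Choose such a tree for every junction. Near the corresponding point, $H$ has as coordinates the positions $\hat z_i$ of the ends, the positions $\hat z_\nu$ of the nodes, and the smoothing parameters $\tau_\nu$. At $\rho=\tau=0$ we have $\ell_\nu/\rho=w_\nu\hat z_\nu$. By the implicit function theorem, the equation $v/\rho=\hat v$ determines the $\hat z_i$ and $\hat z_\nu$ as holomorphic functions of $\rho$ and $\tau$.

There remains one equation \eqref{eq:height} for each elevator. It says that $\tau_\nu^{w_\nu}$ times a unit equals a small non-zero number. This system has $\prod w_\nu$ small solutions, and all of them have smooth necks. Summing over the trees gives $\prod_R\sm_R$.
\end{proof}

\subsection{Solving the recursion}

\begin{theo}\label{thm:solve}
The identities of Theorem \ref{thm:main} determine every number $\sN_{g,d}(L,\lambda,\bb)$ in finitely many steps from floor diagram counts.
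\end{theo}

\begin{proof}
We treat all closed counts first and then the others, in both cases by induction on $d$. For each $x\in\Omega$ take a copy of the ring of symmetric Laurent polynomials in $d$ variables. Let $m_{\lambda_x}$ be its monomial basis and $p_a^{(x)}$ its power sums. Define a linear form on the tensor product of these rings by
\[
\bigotimes_xm_{\lambda_x}\longmapsto\sN_{g,d}(L,\lambda,\bb).
\]
A gluing with one piece has no edge. It only distributes the ends among the sheets. So the terms with one piece in Theorem \ref{thm:main} add up to the value of this form on $\prod_{i\in I}p_{a_i}^{(x_i)}$. The other terms are known by induction. Products of power sums span the ring, so this settles the case $|J|\geqslant2$.

If $J=\emptyset$, we only know the values on products of at least two power sums. Choose $x\in\Omega$, enlarging $\Omega$ if it is empty. Multiplying $u$ by the canonical section of $\cO(x)$ replaces $L$ by $L(x)$ and adds $1$ to all entries of $\lambda_x$. It does not change the count. So we may assume that these entries are non-negative with sum larger than $d$. Then $m_{\lambda_x}$ is a polynomial in $p_1^{(x)},\dots,p_d^{(x)}$, each of whose terms has at least two factors.
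\end{proof}

\section{Examples and applications}\label{sec:appl}

\subsection{Concrete computations}

\begin{expl}\label{ex:special}
Take the closed problem with $g=d=\delta=2$, $\Omega=\{x\}$ and $L^2\simeq\cO(4x)$. We abbreviate the counts by $\sN(\lambda_x)$. A curve with profile $(2,2)$ has an elliptic image, so $\sN(2,2)=0$.

For the orders $(3,1)$ and $(2,1,1)$, the diagrams have two floors joined by an elevator of weight $2$ or $1$. They give $\sT=8+1$ and $\sT=8+2$. A splitting with two pieces contributes only if $L\simeq\cO(2x)$. Its pieces are two sections with a double zero at $x$, and its multiplicities are $2+1$ and $2+2$. Put $\chi=1$ if $L\simeq\cO(2x)$, and $\chi=0$ otherwise. Theorem \ref{thm:main} reads
\[
9=\sN(4,0)+\sN(3,1)+3\chi,\qquad 10=\sN(4,0)+2\sN(3,1)+4\chi .
\]
Hence $\sN(4,0)=8-2\chi$ and $\sN(3,1)=1-\chi$.

After twisting by $\cO(-x)$, the number $\sN(3,1)$ counts curves with $\delta=1$ and a single end of order $2$. If this end is free, it has four positions, and exactly one of them has $\chi=1$. So there are $3$ irreducible solutions, whereas the floor diagram count is $4$.
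\end{expl}

\begin{expl}
Here is a check with three pieces. Let $g=d=3$ and $L=\cO(x)$, with three fixed ends of order $1$ at $x$. The diagrams with three floors contribute $8+3+1$, and the one with two floors contributes $6$. So $\sT=18$. Take $x$ as origin and divide $u$ by the canonical section of $L$. The relevant curves form a pencil
\[
c_0u^3+c_1u^2+(c_2\wp(z)+c_3)u+c_4=0 .
\]
Over each of the three half periods, the discriminant in $u$ has degree $4$. This gives $12$ nodal members, with profile $(3,0,0)$. The member $c_2=0$ is a union of three sections, of multiplicity $2+3+1=6$. Indeed $18=12+6$.
\end{expl}

\subsection{Torsion line bundles}

Let $\delta=0$. Fix the orders of the ends, with $J\neq\emptyset$, and take the fixed ends general. Put $d_2=\frac12\sum|a_i|$. Let $N^L_{g,d}$ be the number of solutions with the free ends unlabelled. For $d\geqslant1$ this counts integral curves of bidegree $(d,d_2)$, by Lemma \ref{lem:def}(iii). If there are exactly two ends, we also set $N^L_{0,0}=1$ when both are free and $N^L_{0,0}=1/d_2$ when one is fixed. Define
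\[
F_L=\sum_{g,d}N^L_{g,d}\,y^d\,\frac{t^{g+|J|-1}}{(g+|J|-1)!},
\]
and let $F$ be the same series formed with the floor diagram counts.

\begin{theo}\label{thm:torsion}
If $L$ is not torsion, then $F_L=F$. If $L$ has order $r$, then
\[
F_L=e^{-td_2\Phi_r}F,\qquad\text{where }\ \Phi_r=\sum_{a\geqslant1}a\,\sigma_1(a/r)\,y^a .
\]
In that case $N^L_{g,d}$ is the floor diagram count in which the factor $a\sigma_1(a)$ of each bivalent floor of weight $a$, with elevators of weight $w$, is replaced by $a\sigma_1(a)-a\sigma_1(a/r)/w^2$.
\end{theo}

\begin{proof}
We apply Theorem \ref{thm:main}. If $|J|=1$, we first fix the free end at each of its possible positions. Call a closed piece \emph{flat} if its profile is zero. Its section trivializes $\phi^*L$. So it exists only if $L$ has finite order $r$, and it is then an unramified cover of a fibre of $u^r:S\to\PP^1$. There are $\sigma_1(a/r)$ flat pieces of degree $a$ through a point.

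Looking at the lowest and highest sheets of a group gives two facts. A group with a sheet of non-zero order has an end of the same sign. In a group with only one end, all sheets have the sign of that end.

Suppose first that the fixed positions are distinct. A piece then has at most one sheet of non-zero order over each of them. So a non-flat closed piece gives a non-trivial relation \eqref{eq:men} among the positions. If $|J|\geqslant2$, there is no such relation. If $|J|=1$, the relation is proportional to that of the whole curve, so the piece meets the group of every end. There are at least two such groups, hence at most one such piece. Thus one piece has all the ends, and the others are flat and meet no elevator. Two flat pieces have $\iota=0$, so each flat piece is joined to the main one by a crossing. For degree $a$, this crossing has weight $ad_2$.

Positions coincide only if $|I|=|J|=1$ and both ends lie over the same point. A non-flat piece then has a positive and a negative sheet. So the two ends lie in different groups, and we conclude as before. If all pieces are flat, the gluing is one ascending chain of elevators of weight $d_2$. This gives $\sm=d_2^{\,g-1}\prod d_\alpha$, which agrees with the convention $N^L_{0,0}=1/d_2$.

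In all cases, each flat piece takes one point and contributes $d_2\Phi_r$. Hence $F=e^{td_2\Phi_r}F_L$, and $F=F_L$ if $L$ is not torsion.

For the last statement, expand the modified multiplicity. This selects a set of bivalent floors, each with the factor $-a\sigma_1(a/r)/w^2$. A bivalent floor is adjacent to a loose elevator, so erasing the selected floors leaves a marked diagram on the other labels, possibly without floors. Conversely, a floor with label $\kappa$ can be inserted in exactly one way on any elevator that starts below level $\kappa$ and stops above it. The weights of these elevators add up to $d_2$, because $\delta=0$. An insertion multiplies the elevator factors by $w^3$. So each selected label contributes $-d_2\Phi_r$, and the modified count has generating series $e^{-td_2\Phi_r}F$.
\end{proof}

The series $\Phi_r$ is quasi-modular for $\Gamma_0(r)$. The coefficients of $F$ in $t$ are quasi-modular by \cite{Bl}. So in each genus, $\sum_dN^L_{g,d}\,y^d$ is quasi-modular for $\Gamma_0(r)$.

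\begin{expl}
With transverse free ends and $d_2=2$, the floor diagram counts are $40$ for $g=d=2$ and $2$ for $g=d=1$. So on $E\times\PP^1$ we get $N_{2,2}=40-5\cdot2\cdot2=20$.

For $d_2=1$, all diagrams are chains, and $F=te^{t\Phi_1}$. Hence in every genus
\[
\sum_dN^L_{g,d}\,y^d=(g+1)(\Phi_1-\Phi_r)^g .
\]
\end{expl}

\subsection{The non-split surfaces}

Let $A_0$ be the Atiyah surface and $A_1=\Sym^2E$. A class $\beta$ on a ruled surface is determined by its degree $d$ over $E$ and by $m=-K\cdot\beta$. Fix $m\geqslant1$. Let $N^S_{g,d}$ be the number of integral curves of geometric genus $g$ in this class through $n=m+g-1$ general points. Put $F^S_m=\sum N^S_{g,d}\,y^dt^n/n!$. Let $F_m^{S,\mathrm{GW}}$ be the same series for the connected Gromov--Witten invariants with $n$ point insertions. For $A_1$, these are the invariants studied in \cite{BS} through tropical M\"obius strips.

\begin{theo}\label{thm:nonsplit}
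Let $L$ be a non-torsion line bundle of degree $0$. Then
\[
F^{A_0}_m=F_m^{\PP(L\oplus\cO)}\qquad\text{and}\qquad F_m^{A_1}=e^{-tm\Phi_4/2}\,F_m^{A_1,\mathrm{GW}} .
\]
\end{theo}

\begin{proof}
On these three surfaces $-K$ is nef and $K^2=0$. An integral curve $C$ with $K\cdot C=0$ is therefore a smooth elliptic curve, unramified over $E$, and two such curves are disjoint. On $A_0$ and $\PP(L\oplus\cO)$ the only ones are the distinguished sections. Indeed, another one would split the extension, or trivialize $L$, after an isogeny.

On $A_1$ they are the reduced fibres of $\psi:\{p,q\}\mapsto\pm(p-q)\in\PP^1$. A general fibre has class $-2K$ and degree $4$ over $E$. There are three double fibres $2B_i$, and $-K\sim\psi^*\cO(2)-B_1-B_2-B_3$.

Let $f:X\to S$ be an unpointed stable map of genus $g$ whose image contains $n$ general points. Let $C_i$ be its components with $m_i=-K\cdot f_*C_i>0$, and let $g_i$ be their geometric genera. Consider the union of the other components and of all the nodes. Each connected component $R$ of this union has an arithmetic genus $h_R$, and it meets $v_R\geqslant1$ branches of the $C_i$. The genus formula gives
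\[
n=\sum_i(m_i+g_i-1)+\sum_R(h_R+v_R-1).
\]
By stability, each term of the last sum is at least $1$. By the tangent space bound of Section \ref{sec:complex}, $f(C_i)$ contains at most $m_i+g_i-1$ of the points, with equality only if $f$ is birational on $C_i$. Each $R$ contains at most one further point, and it can do so only if it covers a general fibre of $\psi$.

So equality holds everywhere, and $h_R=v_R=1$ for all $R$. There is then a single curve $C=C_i$, counted by $N^S$. On $A_1$ it may carry tails, which are unramified covers of the fibres of $\psi$ through the other points. On the other two surfaces there is no tail.

We check that $C$ is immersed. Its normal sheaf modulo torsion is $K_C\otimes f^*\cO(-K)(-Z)$, and it has at least $m+g(C)-1$ independent sections. If $Z\neq0$, this forces $m=1$ and $Z\sim f^*(-K)$. Then $S=A_1$, and $g(C)\geqslant2$ because $C\to E$ is ramified. The map $\psi\circ f$ is a $g^1_2$, and the $B_i$ cut out three distinct Weierstrass points $q_i$ with $Z+q_1+q_2+q_3\sim2g^1_2$. This is impossible, since every member of $|2g^1_2|$ is a sum of two fibres.

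The tails lie on general fibres, so they are transverse to $C$. Mark a preimage $y_\kappa$ of each point, and let $\cN$ be the normal bundle of $f$. On a tail with node $\nu$, the bundle $\cN(-\sum y_\kappa)$ restricts to $\cO(\nu-y_\kappa)$, which has no cohomology. The kernel of the restriction to the tails is the corresponding bundle for $C$ alone, which has no cohomology by generic smoothness. So each pointed map contributes exactly $1$ to the Gromov--Witten invariant.

The first equality follows, because $A_0$ and $\PP(L\oplus\cO)$ are deformation equivalent. On $A_1$, a tail of degree $s$ over its fibre has degree $a=4s$ over $E$. There are $\sigma_1(s)$ pointed covers, and each can be attached to $C$ in $2ms=ma/2$ ways. Hence $F_m^{A_1,\mathrm{GW}}=e^{tm\Phi_4/2}F_m^{A_1}$.
\end{proof}

\end{document}
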